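# Polynomial-time tomography of neural-network quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks are widely used to reconstruct many-body wave-functions from measurements, but the evidence that both amplitudes and phases can be found efficiently has been numerical. Here we prove that random single-qubit Pauli measurements and polynomial-time classical processing suffice. The result holds for every restricted Boltzmann machine with bounded visible biases whose weights at each neuron are bounded in $\ell_p$, for any fixed $p<1$, and it extends to networks of any fixed depth. The connectivity may be complete and unknown, and the couplings need not be weak. Every amplitude is recovered to small relative error, which also controls Rényi entropies across all cuts. The range of $p$ is optimal: at $p=1$, Pauli measurements require superpolynomially many copies.

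---

Artificial neural networks give compact descriptions of strongly entangled wave-functions [1]. Torlai *et al.* [2] used them for quantum state tomography (QST). They fitted one restricted Boltzmann machine (RBM) to the modulus of a state and a second to its phase, using snapshots in $O(N)$ Pauli bases. Their simulations gave accurate reconstructions far beyond the reach of full QST, but no guarantee that training succeeds.

Later work has clarified the statistical side of the problem. Global classical shadows identify a member of any family with short descriptions from polynomially many copies, at the price of an exhaustive search [3]. Single-qubit measurements can certify a proposed state [4,5] and reconstruct an arbitrary pure state in exponential time [6]. They give polynomial-time QST for special families, such as sparse states [7] and states of shallow lattice circuits [8]. Energy-based models of measurement outcomes can also be fitted efficiently when their interaction order is fixed [9].

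For RBM states, the closest guarantee we know is due to Zhao *et al.* [10], building on Ref. [11]. It requires sparse connections, a lower bound on nonzero weights, and a common sign for the weights of each hidden unit. It recovers only the modulus and leaves the phase open. Without the sign condition, classical algorithms take time $N^{O(d)}$ for hidden units with $d$ inputs [12]. For $\ell_1$-bounded weights they take time $N^{O(\log(1/\varepsilon))}$ to predict one spin to error $\varepsilon$ [13], which is quasi-polynomial at the precision $\varepsilon\sim1/N$ needed for QST. Both bounds are nearly optimal for classical samples if learning sparse parities with noise is hard [11,13].

This Letter shows that random Pauli measurements remove this obstruction and recover the phase as well.

For spins $\sigma\in\{\pm1\}^N$, the wave-function of Ref. [2] is $\Psi(\sigma)\propto e^{F(\sigma)}$, with

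$$
F(\sigma)=\sum_a b_a\sigma_a+\sum_j\gamma_j\,s\Big(c_j+\sum_aW_{ja}\sigma_a\Big),\qquad s(x)=\log(1+e^x). \tag{1}
$$

Here $W$ and $c$ are real and $b$ is complex. We have $\gamma_j=1/2$ for units of the amplitude network and $\gamma_j=i/2$ for units of the phase network. We assume that, for all $a$ and $j$,

$$
|b_a|\le\Lambda,\qquad \sum_a|W_{ja}|^p\le\Lambda,\qquad \sum_j|W_{ja}|^p\le\Lambda, \tag{2}
$$

where $0<p<1$ and $\Lambda$ is any constant. The number of hidden units and their biases are unrestricted. This includes the networks of Ref. [10], as well as fully connected networks whose weights decay as any summable power law in an unknown geometry.

The algorithm uses only one consequence of Eq. (2). Write $F=\sum_SF_S\sigma^S$, where $\sigma^S=\prod_{a\in S}\sigma_a$. Appendix B shows that

$$
\max_a\sum_{S\ni a}3^{|S|}|F_S|^p\le L \tag{3}
$$

for a constant $L=L(p,\Lambda)$, and that the same holds for feed-forward networks of fixed depth.

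**Theorem 1.** *Fix $0<p<1$ and $L$. There are a constant $C=C(p,L)$ and a classical algorithm with the following property. Let $\Psi\propto e^F$ satisfy Eq. (3), and let $0<\varepsilon,\delta\le1/2$. Measure $C\varepsilon^{-C}\log(N/\delta)$ copies, choosing the Pauli basis of each qubit independently and uniformly. In time $C(N/\varepsilon)^C\log(1/\delta)$, the algorithm outputs a polynomial $\hat F$ such that, with probability at least $1-\delta$,*

$$
\max_a\sum_{S\ni a}|F_S-\hat F_S|\le\varepsilon
$$

*for a suitable branch $F$ of $\log\Psi$.*

A fixed accuracy per site therefore costs only $O(\log N)$ copies. Replacing $\varepsilon$ by $\varepsilon/N$ gives complete tomography.

**Corollary.** *With $\mathrm{poly}(N,1/\varepsilon)\log(1/\delta)$ copies and time, one obtains $\hat\Psi\propto e^{\hat F}$ such that, up to a global phase, $|\log(\hat\Psi(\sigma)/\Psi(\sigma))|\le2\varepsilon$ for every $\sigma$. The infidelity is $O(\varepsilon^2)$. For every bipartition and every $\alpha\ge1/2$ with $\alpha\ne1$, the Rényi entropies $S_\alpha$ of the two states differ by at most $4\alpha\varepsilon/|1-\alpha|$.*

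The entropy bound holds even when the subsystem purity is exponentially small, where high fidelity alone would not suffice. The output can be rewritten as an RBM with larger weights. The theorem also tolerates independent depolarizing noise of any known fixed rate below one on every qubit, with $C$ depending on that rate.

The difficulty is to locate the relevant many-spin terms of $F$ among quasi-polynomially many candidates. Given a rough model $\hat F$, we form the operators $B_a=e^{\hat F}X_ae^{-\hat F}$, all of which leave the model state invariant. We then estimate

$$
G(T)=\Big\|\prod_{a\in T}\frac{1-B_a}{2}\,\Psi\Big\|. \tag{4}
$$

If $G$ is appreciable on a set, it is appreciable on all its subsets, so these sets can be grown one spin at a time. We prove that there are only polynomially many of them, and that every relevant missing interaction is covered by a constant number of them. A linear program then improves the model, and the procedure repeats. No sampling from the network is needed, so no mixing time enters.

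The search descends from the Goldreich–Levin and Kushilevitz–Mansour algorithms [14], particularly the version for local queries and non-product distributions in Ref. [15]. Those algorithms query a function at chosen points, which copies of $\Psi$ do not allow. Searching repeatedly on a shrinking residual was used for Hamiltonian learning in Ref. [16]. Noisy parities are also known to become easy given uniform quantum examples [17] or dynamical data [18]. Fourier expansions of $\log\Psi$ are used to study representability in Ref. [19]. The new ingredient here is the covering and counting argument for Eq. (4), which works with static single-copy data under an unknown, correlated Born distribution.

The class (3) contains all bounded-degree graph states, including those with volume-law entanglement. It contains the Ising quench of Ref. [2] at any fixed time, for couplings $|a-b|^{-\gamma}$ with $\gamma>1$. It also contains strong-field ground states of the transverse-field Ising model on arbitrary bounded-degree graphs.

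We now turn to the necessity of our assumptions. Each basis used in Ref. [2] rotates at most one site or two consecutive sites. A *statistical-query* algorithm sees the data only through averages of $[-1,1]$-valued functions, each known to a tolerance $\zeta$. This model includes gradient training with bounded gradients of limited precision. It also includes our algorithm.

**Theorem 2.** *Fix $0<p<1$, $\Lambda>0$ and an integer $k\ge3$. A statistical-query algorithm restricted to the bases just described needs $\Omega(\zeta^2N^{k-1})$ queries to reconstruct all RBM states obeying Eq. (2) to fidelity $3/4$ with probability $2/3$.*

Since $k$ is arbitrary, no such algorithm is efficient. The restriction $p<1$ is necessary for a different, purely statistical reason.

**Theorem 3.** *For $p=1$ and $\Lambda=7$, polynomially many copies do not suffice to reconstruct all RBM states obeying Eq. (2) to fidelity $3/4$ with probability $2/3$ from single-qubit Pauli measurements. This holds even with adaptive bases and unlimited computation.*

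In summary, neural-network QST from Pauli measurements takes polynomial time for every $p<1$ and cannot do so at $p=1$. Our exponent $C$ is large and has not been optimized. The guarantee does not cover states with vanishing amplitudes, such as the $W$ state, and we have not established Eq. (3) for critical ground states or for the $\gamma=3/4$ quench of Ref. [2]. Evaluating observables of the reconstructed network remains a separate computational task.

## Appendix A: Tomography algorithm

### 1. The wave-function

Set $\theta=1-p$. Implicit constants in this appendix depend only on $p$ and $L$. Let $\mathbb E$ denote the average over $|\Psi|^2$, and let $\sigma\oplus U$ be $\sigma$ with the spins in $U$ flipped. Define

$$
\|f\|_1=\sum_S|f_S|,\qquad [f]=\sum_S3^{|S|}|f_S|^p.
$$

Both quantities are subadditive and submultiplicative, and $\|f\|_\infty\le\|f\|_1\le[f]^{1/p}$. Call $f$ *tame* if $[f]=O(1)$. The exponential of a tame function is tame, because $[e^f]\le\sum_n[f]^n/(n!)^p$.

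Let $\partial_af(\sigma)=(f(\sigma)-f(\sigma\oplus a))/2$ and $\partial_S=\prod_{a\in S}\partial_a$. Then

$$
\partial_Sf=\sum_{T\supseteq S}f_T\sigma^T,\qquad f(\sigma\oplus U)=\sum_{S\subseteq U}(-2)^{|S|}\partial_Sf(\sigma). \tag{A1}
$$

Put $d_S=2^{|S|}\|\partial_Sf\|_\infty$. The first identity gives

$$
\sum_S2^{\theta|S|}d_S^p\le\sum_T|f_T|^p\sum_{S\subseteq T}2^{|S|}=[f]. \tag{A2}
$$

For tame $f$, it follows that

$$
\sum_S\min(d_S,t)=O(t^\theta),\qquad \sum_{|S|>k}d_S=O(2^{-\theta k}). \tag{A3}
$$

Equation (3) says that each $\partial_aF$ is tame. Hence so is the ratio $u_a=\Psi(\sigma\oplus a)/\Psi(\sigma)=e^{-2\partial_aF}$, whose modulus is bounded above and below by positive constants. Changing variables under a spin flip gives a constant $C_0\ge1$ such that, for every function $f$,

$$
\mathbb E|\partial_Sf|\le C_0^{|S|}\,\mathbb E|f|. \tag{A4}
$$

We repeatedly use *thresholding*. Given an estimate $v'$ with $\|v-v'\|\le t$ in some norm, set $v''=v'$ if $\|v'\|>2t$, and $v''=0$ otherwise. Then

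$$
\|v-v''\|\le\min(\|v\|,3t), \tag{A5}
$$

and $v''\neq0$ implies $\|v\|>t$.

Drop the constant terms of $F$ and $\hat F$. Call $\hat F$ *$\eta$-accurate* if it results from thresholding estimates of all the $F_S$ that have error at most $t=\eta/3$. The residual $\Delta=F-\hat F$ then obeys

$$
|\Delta_S|\le\min(|F_S|,\eta),\qquad \|\partial_a\Delta\|_1=O(\eta^\theta). \tag{A6}
$$

Both $\partial_a\Delta$ and $\partial_a\hat F$ are tame, and the latter has $O(\eta^{-p})$ terms. Regarding functions as diagonal operators, we have

$$
B_a=e^{2\partial_a\hat F}X_a,\qquad B_a\Psi=r_a\Psi,\qquad r_a=e^{-2\partial_a\Delta}.
$$

The functions $r_a$ are tame, uniformly in $\eta$. For $\hat F=0$ we have $B_a=X_a$ and $r_a=u_a$.

### 2. Measurement datasets

A Pauli string of weight $w$ has an unbiased single-copy estimator bounded by $3^w$ [3]. It equals $3^w$ times the product of the outcomes if the bases match, and zero otherwise. Known depolarizing noise of rate $\lambda$ is corrected by a factor $(1-\lambda)^{-w}$.

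By Hoeffding's inequality and a union bound, $\eta^{-O(1)}\log(N/\delta)$ copies estimate all strings of weight $O(\log(1/\eta))$ to any fixed power of $\eta$, with probability $1-\delta$. We condition on this event for the smallest $\eta$ used. Each estimate is computed only when needed, and the rest of the algorithm is deterministic.

**Lemma 1.** *Let $\hat F$ be zero or $\eta$-accurate. Consider a product of $O(\log(1/\eta))$ factors chosen from $Z_a$, $B_a$, $(1-B_a)/2$ and their adjoints. Its expectation can be computed from these estimates to any fixed power of $\eta$, in time $(N/\eta)^{O(1)}$.*

*Proof.* Extend $[\cdot]$ and $\|\cdot\|_1$ to Pauli expansions, with the weight of a string replacing $|S|$. They remain submultiplicative. Replace each exponential by its first $O(\log(1/\eta))$ Taylor terms, which gives the required accuracy. Every intermediate product then has $[\cdot]\le Q=\eta^{-O(1)}$.

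After each multiplication, delete all coefficients of modulus below $\zeta$. This does not increase $[\cdot]$. It leaves at most $Q\zeta^{-p}$ strings, each with $3^{\text{weight}}\le Q\zeta^{-p}$, and introduces an error of at most $Q\zeta^\theta$ in $\|\cdot\|_1$. There are polylogarithmically many deletions, and later factors amplify each error by at most $\eta^{-O(1)}$. Choosing $\zeta$ to be a sufficiently high power of $\eta$ proves the claim. ∎

### 3. Fitting amplitude ratios

**Lemma 2.** *Let $f=r_a$, let $\tau>0$ be small, and put $k=\lceil\log_2(1/\tau)\rceil$. Let $\mathcal C$ be a list of sets of size at most $k$, closed under taking subsets. Suppose it contains every $S$ with*

$$
|S|\le k,\qquad 2^{|S|}\,\mathbb E|\partial_Sf|\ge\tau. \tag{A7}
$$

*Given the expectations of Lemma 1 to accuracy $\tau$, one can compute in time $\mathrm{poly}(N,|\mathcal C|,1/\tau)$ a polynomial $h$ with $\|f-h\|_1=O(\tau^\kappa)$. Here $\kappa>0$ is a constant.*

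*Proof.* Define the linear maps

$$
(P_Sf)(\sigma)=(-1)^{|S|}\,\mathbb E_y\Big[\partial_Sf(y)\prod_{b\in S}(1-\sigma_by_b)\Big].
$$

Expanding about $y$ with Eq. (A1) and averaging gives $f=\sum_SP_Sf$. The function $P_Sf$ depends only on the spins in $S$, and

$$
\|P_Sf\|_1\le2^{|S|}\mathbb E|\partial_Sf|\le d_S.
$$

By Eq. (A3), the polynomial $h_*=\sum_{S\in\mathcal C}P_Sf$ satisfies $\|h_*\|_1=O(1)$ and $\|f-h_*\|_1=O(\tau^\theta)$.

We first fit $f$ on typical configurations, using constraints of the kind in the Dantzig selector [20]. Find $h_0$, with monomials in $\mathcal C$, such that:

- $\sum_T(|\mathrm{Re}\,h_{0,T}|+|\mathrm{Im}\,h_{0,T}|)\le K$;
- for every $T\in\mathcal C$, the estimated real and imaginary parts of $\mathbb E[\sigma^T(f-h_0)]$ have modulus at most $K\tau^\theta$.

These estimates are available because $\mathbb E[\sigma^Tf]=\langle Z_TB_a\rangle$, where $Z_T=\prod_{b\in T}Z_b$. This is a linear program, and $h_*$ is feasible for a large enough constant $K$. Any solution satisfies

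$$
\mathbb E|h_0-h_*|^2\le\|h_0-h_*\|_1\max_{T\in\mathcal C}\big|\mathbb E[\sigma^T(h_0-h_*)]\big|=O(\tau^\theta).
$$

Hence $\mathbb E|f-h_0|=O(\tau^{\theta/2})$.

We next convert this into a bound on coefficients. Let $k'$ be the largest integer with $(2C_0)^{k'}\le\tau^{-\theta/4}$. For $S\in\mathcal C$ with $|S|\le k'$, estimate $P_Sh_0$ from the measured $Z$ correlations, with $\|\cdot\|_1$ error $O(2^{k'}\tau)$. By Eq. (A4), the result is within $t=O(\tau^{\theta/4})$ of $P_Sf$ in the same norm.

Threshold each of these polynomials and let $h$ be their sum. Equations (A3) and (A5) give

$$
\|f-h\|_1=O(t^\theta+2^{-\theta k'}+\tau^\theta)=O(\tau^\kappa). \qquad ∎
$$

### 4. Locating the missing interactions

**Lemma 3.** *Let $\hat F$ be $\eta$-accurate, with $\eta$ below a sufficiently small constant, and let $\tau=\eta^{3/\kappa}$. In time $(N/\eta)^{O(1)}$ one can compute a list $\mathcal C$ that satisfies the hypothesis of Lemma 2 for every $r_a$.*

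*Proof.* Note that $k=O(\log(1/\eta))$. Put $g=e^\Delta$ and $q_T=(\partial_Tg)/g$. Since $\Psi\propto e^{\hat F}g$, Eq. (4) becomes

$$
G(T)^2=\mathbb E|q_T|^2.
$$

For $|U|\le k+1$, define

$$
z_U=\frac{g(\sigma\oplus U)}{g(\sigma)}-1=\sum_{\emptyset\ne T\subseteq U}(-2)^{|T|}q_T. \tag{A8}
$$

Equation (A6) gives $|z_U|=O(k\eta^\theta)\le\eta^{\theta/2}$ at every $\sigma$. For nonempty $T$ of size at most $k+1$, we have $q_T=2^{-|T|}\sum_{U\subseteq T}(-1)^{|U|}z_U$, so $|q_T|\le1$.

*Covering.* Suppose a nonempty $S$ satisfies Eq. (A7) for $r_a$. Then $\mathbb E|\partial_Sr_a|\ge\tau^2/2$. Since $r_a(\sigma)=g(\sigma\oplus a)/g(\sigma)$,

$$
\partial_Sr_a=2^{-|S|}\sum_{U\subseteq S}(-1)^{|U|}\frac{1+z_{U\triangle\{a\}}}{1+z_U}.
$$

Replace $1/(1+z_U)$ by $\sum_{n<R}(-z_U)^n$. The resulting error is $O(\eta^{\theta R/2})$, which is at most $\tau^2/4$ for a suitable constant $R$.

Now substitute Eq. (A8). We obtain $2^{O(kR)}$ products $q_{T_1}\cdots q_{T_n}$, with $n\le R$, nonempty $T_l\subseteq S\cup\{a\}$, and coefficients of size $2^{O(kR)}$. The coefficient of a product depends on $U$ only through $U\cap\bigcup_lT_l$. The alternating sum over $U$ therefore cancels the product unless $S\subseteq\bigcup_lT_l$.

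Some surviving product must have mean modulus at least $\tau^22^{-O(kR)}\ge\eta^A$, for a constant $A$. All its factors are bounded by one, so each satisfies $G(T_l)\ge\mathbb E|q_{T_l}|\ge\eta^A$. Thus $S$ is covered by at most $R$ sets of size at most $k+1$ on which $G\ge\eta^A$.

*Searching.* The $B_a$ commute and have bounded operator norm, so $G(T\cup\{b\})\le C_1G(T)$ for a constant $C_1$. Since $k=O(\log(1/\eta))$, there is a constant $A'$ such that every subset of a covering set has $G\ge2\eta^{A'}$.

Start from the empty set and try all one-site extensions of the retained sets, up to size $k+1$. For each extension, estimate $G^2$ to accuracy $\eta^{2A'}$ by Lemma 1. Retain it if the estimate is at least $2\eta^{2A'}$. Every covering set is retained, and every retained set has $G\ge\eta^{A'}$.

*Counting.* Let $T$ be a nonempty retained set, and let $\Delta^T$ consist of the monomials of $\Delta$ that meet $T$. The other monomials do not depend on the spins in $T$, so

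$$
q_T=e^{-\Delta^T}\partial_Te^{\Delta^T},\qquad \|\Delta^T\|_1=O(k\eta^\theta)\le\eta^{\theta/2}.
$$

The first factor has modulus at most 2. For a suitable constant $R'$, Taylor terms of order above $R'$ contribute at most $\eta^{A'}/4$ to the second factor. The remaining terms contribute at most

$$
V(T)=\sum_{n=1}^{R'}\ \sum_{S_1\cup\dots\cup S_n\supseteq T}\ \prod_{l=1}^n|\Delta_{S_l}|.
$$

Hence $V(T)\ge\eta^{A'}/4$. On the other hand, a tuple $(S_1,\dots,S_n)$ covers at most $\prod_l2^{|S_l|}$ sets. By Eqs. (3) and (A6),

$$
\sum_TV(T)\le\sum_{n=1}^{R'}\Big(\sum_S2^{|S|}|\Delta_S|\Big)^n=O(N^{R'}).
$$

So only $O(N^{R'}\eta^{-A'})$ sets are retained.

Finally, let $\mathcal C$ consist of all subsets of size at most $k$ of unions of at most $R$ retained sets. It contains every set satisfying Eq. (A7) and has size $(N/\eta)^{O(1)}$. ∎

### 5. Training

*Proof of Theorem 1.* We construct an $\eta_0$-accurate model for any prescribed constant $\eta_0$, and then square the error repeatedly.

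*Initialization.* Take $\hat F=0$. Apply Lemma 2 with a constant $\tau$ and with $\mathcal C$ containing all sets of size at most $k$. In polynomial time, this approximates every $u_a$ uniformly to any desired constant accuracy.

To handle the branch of the logarithm, expand about $\mathbf 1=(1,\dots,1)$:

$$
F=F(\mathbf 1)+\sum_{S\neq\emptyset}\mu_S\prod_{b\in S}\frac{1-\sigma_b}{2},\qquad \mu_S=(-2)^{|S|}\partial_SF(\mathbf 1). \tag{A9}
$$

Adding $2\pi i$ to any $\mu_S$ leaves the state unchanged. Equation (A2), applied to $\partial_aF$, gives

$$
\sum_{S\ni a}2^{\theta|S|}|\mu_S|^p\le L. \tag{A10}
$$

Fix a constant $t\le1/10$. By Eq. (A10), there is a constant $k_0$ such that $|\mu_S|\le t$ whenever $|S|>k_0$. Estimate these coefficients by zero. For each other set, choose $a\in S$ and use

$$
e^{\mu_S}=\prod_{U\subseteq S\setminus\{a\}}u_a(\mathbf 1\oplus U)^{(-1)^{|S|-1-|U|}}.
$$

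With sufficiently accurate $u_a$, the principal logarithm of the estimated product lies within $t$ of some $\tilde\mu_S\in\mu_S+2\pi i\mathbb Z$.

We can have $\tilde\mu_S\ne\mu_S$ only if $|\mu_S|\ge\pi-t>3$. By Eq. (A10), each site lies in $O(1)$ such sets. Each has size $O(1)$ and satisfies $|\tilde\mu_S-\mu_S|=O(1)$. Replacing $\mu$ by $\tilde\mu$ thus gives a branch of $\log\Psi$ that obeys Eq. (3) with a larger constant, *independent of $t$*. From now on, $F$ denotes this branch and $L$ this larger constant.

Threshold the estimates of the $\tilde\mu_S$. Their total error over sets containing any given site is then $O(t^\theta)$. Expanding Eq. (A9) estimates every nonconstant Fourier coefficient to error $O(t^\theta)$. For small enough $t$, one more thresholding gives an $\eta_0$-accurate model.

*Iteration.* Given an $\eta$-accurate model, Lemmas 3 and 2 produce polynomials $h_a$ with $\|h_a-r_a\|_1=O(\eta^3)$. Since $\|r_a-1\|_1=O(\eta^\theta)$, the logarithmic series gives

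$$
\Big\|\partial_a\Delta-\frac12\sum_{n=1}^{\lceil3/\theta\rceil}\frac{(1-h_a)^n}{n}\Big\|_1=O(\eta^3).
$$

This expression has constant degree in $h_a$, so it can be expanded in polynomial time. Read off an estimate of $\Delta_S$ using $a=\min S$, and add it to $\hat F_S$. The error is $O(\eta^3)\le\eta^2/3$ if $\eta_0$ is small enough. Thresholding gives an $\eta^2$-accurate model.

The constants do not grow between rounds, because Eq. (A6) is restored each time. We stop once its bound $O(\eta^\theta)$ is at most $\varepsilon$. The final $1/\eta$ is polynomial in $1/\varepsilon$, which gives the stated time and number of copies. ∎

## Appendix B: Applications

### 1. Neural networks

Consider a network of fixed depth $D$ with preactivations

$$
f^{(1)}_j=c^{(1)}_j+\sum_aW^{(1)}_{ja}\sigma_a,\qquad f_j^{(l+1)}=c_j^{(l+1)}+\sum_iW^{(l+1)}_{ji}s(f_i^{(l)}).
$$

Let $F=\sum_ab_a\sigma_a+\sum_j\gamma_js(f_j^{(D)})$ with $|\gamma_j|\le1$, and suppose every layer obeys Eq. (2). The RBM is the case $D=1$. We prove Eq. (3).

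The logistic function $s'$ is analytic and bounded by one on $|\mathrm{Im}\,x|\le1$. Cauchy's estimate gives $|s^{(n)}|\le(n-1)!$ on the real line.

Extend a real function $f$ multilinearly to $[-1,1]^N$. Up to sign, $\partial_Ss(f)$ is an average of the corresponding ordinary mixed derivative. The chain rule therefore gives

$$
\|\partial_Ss(f)\|_\infty\le\sum_{\pi}(|\pi|-1)!\prod_{B\in\pi}\|\partial_Bf\|_\infty,
$$

where $\pi$ runs over the partitions of $S$.

Define $\nu(f)=\sum_{S\ne\emptyset}3^{|S|}\|\partial_Sf\|_\infty^p$, and let $\nu_a(f)$ be the same sum restricted to $S\ni a$. Take $p$th powers and sum over $S$. The blocks not containing $a$ are unordered, which supplies a factor $1/(|\pi|-1)!$. For $\nu$, all blocks are unordered. We obtain

$$
\nu_a(s(f))\le\nu_a(f)\,\Gamma(\nu(f)),\qquad \nu(s(f))\le\nu(f)\,\Gamma(\nu(f)),\qquad \Gamma(x)=\sum_{n\ge0}\frac{x^n}{(n!)^{1-p}}.
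$$

The series converges for every $x$ because $p<1$. This is why no weak-coupling assumption is needed.

In the first layer, $\max_j\nu(f_j)$ and $\max_a\sum_j\nu_a(f_j)$ are at most $3\Lambda$. An activation keeps both bounded, and a linear layer multiplies each by at most $\Lambda$. Since $|F_S|\le\|\partial_SF\|_\infty$, Eq. (3) follows.

Conversely, the output can be written in the form (1), following the treatment of symmetric functions in Ref. [21]. Treat the real and imaginary parts of $2\hat F$ separately. For a term $v\sigma^T$, put $x=\sum_{a\in T}\sigma_a$, with possible values $x_l$. For large $\xi$, the function $v\sigma^T+\xi x^2$ is convex on these values. It equals an affine function plus $\sum_lw_l\max(x-x_l,0)$, with all $w_l\ge4\xi-2|v|$.

Replacing each summand by $s(w_l(x-x_l))$ adds the constant $\log2$ and an error exponentially small in $\xi$. The term $\xi x^2$ is cancelled by units $s(w(\sigma_a-\sigma_b))$, each equal to an affine function minus $\frac12(\log\cosh w)\sigma_a\sigma_b$. Retained terms have $|T|=O(\log(N/\varepsilon))$, so $\xi=O(\log(N/\varepsilon))$ makes the total $\|\cdot\|_1$ error at most $\varepsilon$.

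### 2. Quenches and ground states

A graph state has $F=i\pi\sum_{ab\in E}(1-\sigma_a)(1-\sigma_b)/4$, which obeys Eq. (3) at bounded degree. The Ising quench has $F=-it\sum J_{ab}\sigma_a\sigma_b$. On a chain with $|J_{ab}|\le|a-b|^{-\gamma}$, it obeys Eq. (3) for any $1/\gamma<p<1$.

For ground states we use the Kirkwood–Thomas argument [22]. Let $H=-\sum_aX_a+\mathcal V$, where $\mathcal V=\sum_{ab\in E}J_{ab}Z_aZ_b$ and the graph has degree at most $d$. For real $F$, the positive vector $e^F$ is an eigenvector, and hence the ground state, if

$$
2|S|F_S=-\mathcal V_S+\sum_a\big(e^{-2\partial_aF}-1+2\partial_aF\big)_S\qquad(S\ne\emptyset).
$$

Let $w(S)$ be the least number of edges in a connected subgraph containing $S$. Put $K=144d^4$ and $\|F\|_*=\max_a\sum_{S\ni a}|S||F_S|K^{w(S)}$.

The function $w$ is subadditive for products of monomials that share a site. The fixed-point map above therefore has norm at most

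$$
\tfrac12\Big(Kd\max|J_{ab}|+\sum_{n\ge2}\frac{(2\|F\|_*)^n}{(n-1)!}\Big).
$$

If $|J_{ab}|\le1/(20Kd)$, it preserves the ball $\|F\|_*\le1/20$. The same estimate for differences bounds its Lipschitz constant there by $1/4$, so it has a fixed point.

At most $2^{w+1}d^{2w}$ sets containing a given site have $w(S)=w$, and each has size at most $w+1$. Hence Eq. (3) holds with $p=1/2$ and $L=\sum_w6^{w+1}d^{2w}K^{-w/2}=12$.

### 3. Rényi entropies

*Proof of the Corollary.* Theorem 1 at accuracy $\varepsilon/N$ gives $\|\Delta\|_1\le\varepsilon$. Up to a phase, $\hat\Psi=e^{-\Delta}\Psi/\mathcal N$ with $|\log\mathcal N|\le\varepsilon$. This proves the amplitude and fidelity bounds.

Each of $e^{\pm\Delta}$ is a combination of $Z$ strings whose coefficients have total modulus at most $e^\varepsilon$. Such strings preserve the Schmidt coefficients across every cut. Regard $\Psi$ and $\hat\Psi$ as matrices for a given cut. By the triangle inequality, their Schatten $2\alpha$-norms differ by a factor of at most $e^{2\varepsilon}$. The entropy bound follows from $S_\alpha=\frac{2\alpha}{1-\alpha}\log\|\Psi\|_{2\alpha}$. ∎

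## Appendix C: Lower bounds

### 1. Few rotated sites

*Proof of Theorem 2.* We first represent a weak parity by an RBM, as in Ref. [11]. Consider a unit with $r$ inputs, weights $(\pm w,w,\dots,w)$, and a bias $c_0$ with $s^{(r)}(c_0)\ne0$. Its top Fourier coefficient is $\pm w^rs^{(r)}(c_0)(1+o(1))$, so it attains every sufficiently small value. Its other nonconstant coefficients tend to zero with $w$.

For $|T|=k$, use one unit for each subset of $T$ of size at least two, fixing coefficients in decreasing order of size. Correct the linear terms with visible biases. This represents $2c\sigma^T$ up to a constant, with all weights tending to zero as $c\to0$. Fix a small $c>0$ for which Eq. (2) holds.

Choose $k$ groups of $n=\lfloor N/2k\rfloor$ even-numbered sites. Let $\pi$ be a uniformly random partition of these sites into blocks with one site from each group. Define

$$
\Psi_\pi\propto\exp\Big(ic\sum_{T\in\pi}\sigma^T\Big).
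$$

The blocks are disjoint, so Eq. (2) still holds. Write $T_a$ for the block containing $a$.

An allowed basis rotates at most one site $a$ that belongs to a block. If it rotates none, the outcomes do not depend on $\pi$. Otherwise the other block spins are uniform, and the conditional state of $a$ depends on $\pi$ only through $\sigma^{T_a\setminus a}$. A queried average is therefore $\alpha+\varphi_{T_a\setminus a}$, where the number $\alpha$ and the function $\varphi$ are independent of $\pi$, and $|\varphi|\le1$.

By Parseval's identity, at most $\zeta^{-2}$ Fourier coefficients of $\varphi$ exceed $\zeta$ in modulus. The set $T_a\setminus a$ is uniform among $n^{k-1}$ possibilities. Answering $\alpha$ is thus valid for all of $Q$ queries, except with probability $Q/(\zeta^2n^{k-1})$. With these answers, the output is independent of $\pi$.

It remains to show that no fixed state approximates many $\Psi_\pi$. Two independent partitions $\pi,\pi'$ share a block with probability at most $n^{2-k}$. Measure the first group in $Y$ and the others in $Z$, and form $n^{-1}\sum_aY_aZ_{T_a\setminus a}$, with $a$ in the first group. In $\Psi_{\pi'}$, conditional on the $Z$ outcomes, this has variance at most $1/n$ and mean

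$$
-\frac{\sin2c}{n}\sum_a\sigma^{T_a\triangle T'_a}.
$$

For $\pi'=\pi$, the mean is $-\sin2c$. If no block is shared, the sets $T_a\triangle T_a'$ are nonempty and each site lies in at most two of them. The mean square of this expression is then at most $2/n$.

So the two states can be distinguished with error $o(1)$, and their overlap is $o(1)$. Two states that both have fidelity at least $3/4$ with a third have overlap at least $1/2$. Any fixed output therefore succeeds for only an $o(1)$ fraction of partitions, which forces $Q=\Omega(\zeta^2n^{k-1})$. ∎

### 2. Weights bounded in $\ell_1$

*Proof of Theorem 3.* We build a superposition of two magnetized sectors and hide their relative sign.

*The base state.* Let $N$ be even, $m=N^{-1}\sum_a\sigma_a$ and $e_a=(-1)^a$. Set

$$
\Psi_0\propto\exp\Big[\sum_a\Big(\frac{e_a}{2}+\frac{i\pi}{8}\Big)\sigma_a\Big]\cosh(3m)^{N/2}.
$$

This is an RBM with $N$ hidden units and all weights equal to $6/N$. The binomial expansion gives $\Psi_0=\sum_yw_yv_y$, over $N/2+1$ equally spaced values $y\in[-3,3]$. Here $v_y$ is the normalized product state with amplitudes proportional to $\exp\sum_a[(y+e_a)/2+i\pi/8]\sigma_a$. Its Bloch components are

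$$
\langle Z_a\rangle=\tanh(y+e_a),\qquad \langle X_a\rangle=-\langle Y_a\rangle=\frac{\mathrm{sech}(y+e_a)}{\sqrt2}. \tag{C1}
$$

The coefficients $w_y$ and the overlaps of the $v_y$ are nonnegative, so $w_y\le1$. By Stirling's formula, $w_y\propto e^{N\Phi(y)+O(\log N)}$, where

$$
\Phi(y)=\tfrac12H_2\big(\tfrac12+\tfrac y6\big)+\tfrac14\log[\cosh(y+1)\cosh(y-1)]
$$

and $H_2$ is the binary entropy in nats.

Since $\cosh4>4$, we have $\Phi(y)<\Phi(3)$ for $|y|\le1$. The endpoints are not maxima either, because the entropy has infinite slope there. By analyticity, $\Phi$ has finitely many maximizers $y_i$, all with $1<|y_i|<3$. Moreover, $\max\Phi-\Phi(y)\ge c'\min_i|y-y_i|^r$ for absolute constants $c'>0$ and $r\ge2$.

Define the distinct nonzero numbers $m_i=[\tanh(y_i+1)+\tanh(y_i-1)]/2$, and let $\Psi_\pm=\sum_{\pm y>1}w_yv_y$. Apply Hoeffding's inequality in each $v_y$. Up to errors of norm $e^{-\Omega(\sqrt N)}$, we find that:

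- $\Psi_0$ is supported where $\min_i|m-m_i|=O(N^{-1/(2r)})$;
- $\Psi_0=\Psi_++\Psi_-$ and $\mathrm{sgn}(m)\Psi_0=\Psi_+-\Psi_-$.

Flipping all spins and exchanging the sublattices shows that $\Psi_0$ and $\mathrm{sgn}(m)\Psi_0$ are orthogonal.

*The relative sign.* Fix any integer $k$. The functions $c\mapsto s^{(l+1)}(m_i+c)$, for all $i$ and $0\le l\le k$, are linearly independent, since they have poles of order $l+1$ at $i\pi-m_i$. Consider sums $\chi(m)=\sum_js(m+c_j)$ with as many terms as there are pairs $(i,l)$. By linear independence, the map $(c_j)\mapsto(\chi^{(l)}(m_i))$ has an invertible Jacobian somewhere, so its image contains a ball. Differences of two such sums, with units repeated, can therefore realize any prescribed values of these derivatives.

Choose $\chi_1,\chi_2$, independent of $N$, so that $(\chi_2-\chi_1)/2$ equals $0$ at the positive $m_i$ and $\pi$ at the negative $m_i$. Require also that its first $k$ derivatives vanish there. For large $N$, both states $\Psi_l=e^{i\chi_l(m)/2}\Psi_0$, $l=1,2$, obey Eq. (2) with $p=1$ and $\Lambda=7$. Writing $\mathcal U=e^{i\chi_1(m)/2}$, Taylor's theorem gives

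$$
\Psi_{1,2}=\mathcal U(\Psi_+\pm\Psi_-)+O(N^{-k/(2r)}).
$$

In particular, their overlap is $o(1)$.

*Indistinguishability.* An adaptive Pauli measurement on one copy defines an orthonormal product basis $\{z\}$. The total variation distance between the two outcome distributions is at most

$$
2\sum_z|\langle z|\mathcal U\Psi_+\rangle\langle z|\mathcal U\Psi_-\rangle|+O(N^{-k/(2r)}). \tag{C2}
$$

For product states $v,v'$, induction along the measurement gives $\sum_z|\langle z|v\rangle\langle z|v'\rangle|\le\prod_a\beta_a$. Here $\beta_a\le1$ is the largest value of the analogous one-qubit sum over the three Pauli bases. It is strictly below one if all three Bloch components of the two qubits differ.

For $y\in[1,3]$ and $y'\in[-3,-1]$, the equalities $|y+1|=|y'+1|$ and $|y-1|=|y'-1|$ cannot both hold. By Eq. (C1) and compactness, at least one sublattice has $\beta_a\le\beta<1$, for an absolute constant $\beta$.

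The function $\mathcal U(m)$ is analytic near $[-1,1]$. Its Chebyshev truncation at degree $\lfloor\sqrt N\rfloor$ has error $e^{-\Omega(\sqrt N)}$. This truncation is a combination of $Z$ strings of weight at most $\sqrt N$, with total coefficient modulus $e^{O(\sqrt N)}$. Each string changes at most $\sqrt N$ factors of a product state. The sum in Eq. (C2) is therefore at most

$$
N^2e^{O(\sqrt N)}\beta^{N/2-2\sqrt N}+e^{-\Omega(\sqrt N)}=e^{-\Omega(\sqrt N)}.
$$

Replacing copies one at a time shows that distinguishing $\Psi_1$ from $\Psi_2$ with constant advantage requires $\Omega(N^{k/(2r)})$ copies. Reconstruction to fidelity $3/4$ would distinguish them. Since $k$ is arbitrary and $r$ is fixed, the theorem follows. ∎
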